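# Convex Polygon Containment in $O(k^2n\,\mathrm{polylog}\,n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of fitting the largest similar copy of a convex $k$-gon $P$ into a convex $n$-gon $Q$. The best previous running times were $O(kn^2\log n)$, by Agarwal, Amenta, and Sharir (1998), and $O(k^{O(1/\varepsilon)}n^{1+\varepsilon})$, by Chan and Hair (2024). We give a deterministic $O(k^2n\,\mathrm{polylog}\,n)$-time algorithm that needs no general position assumption.

We also show that $P$ can have $\Omega(k^2n)$ placements with 4 vertices on edges of $Q$, which answers a question of Chan and Hair negatively. Finally, we prove that a polynomial improvement over $k^{3/2}n$ time would yield a polynomial improvement over exhaustive search for clique detection.

## 1 Introduction

Deciding whether one shape fits inside another is among the oldest topics in computational geometry. We consider the convex case, with rotation allowed.

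**Problem 1.** *Let $P$ be a convex $k$-gon and $Q$ a convex $n$-gon. (i) Decide whether $P$ can be translated and rotated to lie inside $Q$. (ii) With scaling allowed as well, find the largest copy of $P$ that fits.*

Three algorithms were known for general $k$:

1. Chazelle [7] solved (i) in $O(kn^2)$ time.
2. Agarwal, Amenta, and Sharir [1] solved (ii) in $O(kn^2\log n)$ time by constructing the 4-polytope of all feasible placements. Its worst-case complexity is $\Theta(kn^2)$, even after the translation is projected out [4].
3. Chan and Hair [6] solved (ii) in $O(n\,\mathrm{polylog}\,n)$ time for $k=3$, and in $O(k^{O(1/\varepsilon)}n^{1+\varepsilon})$ time in general. The best choice of $\varepsilon$ gives $n2^{O(\sqrt{\log k\log n})}$, an improvement when $k$ is below a small power of $n$.

More recently, Choi and Choi [8] showed that, for a triangle in general position, the largest placements at all orientations form $O(n)$ planar convex chains in the polytope. On the hardness side, Barequet and Har-Peled [5] reduced 3SUM to the case $k=n$, but 3SUM now has a truly subquadratic algorithm [3].

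Chan and Hair ended with two questions. Is $O(kn^{1+\varepsilon})$ time possible? And is the number of 4-contact placements, which they bounded by $O(k^4n\log^2n)$, in fact $O(kn\,\mathrm{polylog}\,n)$?

**New results.** Our main result is a deterministic $O(k^2n\,\mathrm{polylog}\,n)$-time algorithm for Problem 1 (Theorem 8). It is the first $O(n\,\mathrm{polylog}\,n)$ bound for every fixed $k\ge4$, and it beats [1] all the way up to $k=n/\mathrm{polylog}\,n$.

Two further results concern the dependence on $k$.

- There can be $\Omega(k^2n)$ 4-contact placements, so the answer to the second question is no. This bound is tight for placements that are locally largest and at least half the optimal size (Theorem 9). Up to logarithmic factors, no algorithm that lists these placements is faster than ours.
- Detecting a $c$-clique in a graph on $\nu$ nodes reduces to Problem 1(i) with $k^{3/2}n=O(\nu^{c+2})$ (Theorem 11). Under the usual informal hypothesis that "combinatorial" algorithms need $\nu^{c-o(1)}$ time for cliques, the answer to the first question is also no for such algorithms.

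**New approach.** The method of [6] pairs up edges of $Q$ separately for each triangle of vertices of $P$, and its recursion must reconcile all these pairings. We instead follow each vertex of $P$ separately as $P$ turns. Over a small range of angles, the position of a contact along $\partial Q$ is governed by monotone functions, unless the normals at all other contacts point almost directly at it. Among three or more contacts, only one can be exceptional in this way.

This splits the problem into $O(n)$ cells, in each of which a list of $O(k)$ constraints accounts for all contacts but one. We can afford to build the polytope of each list. The exceptional contact traces pieces of $\partial Q$ inside its 2-faces, and we search these pieces with the ellipse technique of [6].

**Preliminaries.** We work in the real RAM. We assume $k\le n$, since otherwise [1] already gives our bound. The notation $\widetilde O$ hides polylogarithmic factors.

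Identify the plane with $\mathbb C$, with the Euclidean inner product $\langle\cdot,\cdot\rangle$. A *placement* $z=(a,b)\in\mathbb C^2$ is the map $z(p)=ap+b$, and its scale is $|a|$. An edge $e$ of $Q$ has an outer unit normal $u_e$ and a halfplane $\langle u_e,x\rangle\le h_e$. For a vertex $p$ of $P$, the *constraint* $(p,e)$ is the linear inequality
$$\langle u_e,z(p)\rangle\le h_e.$$
The $kn$ constraints define the polytope $\mathcal P\subset\mathbb R^4$ of *feasible* placements. The optimal scale $\lambda^*$ is attained at a vertex of $\mathcal P$. The projection $F$ of $\mathcal P$ to the $a$-plane is a convex polygon with $0$ in its interior. A *contact* is a vertex of $P$ placed on $\partial Q$.

Group the edges of $Q$ into at most 8 *arcs*, according to the half-open octant containing their normals. For an arc $\Gamma$, let $Q_\Gamma$ be the intersection of its halfplanes. Its boundary $\overleftrightarrow\Gamma$ is $\Gamma$ with the end edges extended. In suitably rotated coordinates, $Q_\Gamma$ is the region above the graph of a convex function $f:\mathbb R\to\mathbb R$.

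Given $m$ inequalities in $\mathbb R^4$, we can compute all faces of dimension at most 2 of their intersection in $\widetilde O(m^2)$ time, by a 3-dimensional halfspace intersection in each bounding hyperplane [14]. These faces have total size $O(m^2)$, and we also learn which inequalities are tight on each 2-face. We will use multidimensional parametric search in the following form.

**Lemma 1** ([9, 10, 13]). *Let a polytope in constant dimension be given by a separation procedure, which either confirms that a query point lies in the polytope or returns a violated defining inequality. Suppose that the procedure accesses the point only through signs of affine functions, and uses $w\le n^{O(1)}$ work in $\widetilde O(1)$ parallel rounds. Then linear programs over the polytope can be solved in $\widetilde O(w)$ time.*

Lexicographic objectives are handled by repetition. For $\mathcal P$ itself, $k$ independent binary searches in $Q$ give $w=\widetilde O(k)$.

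## 2 Reducing to Short Lists of Constraints

### 2.1 Confining the Rotation

We first choose an angular tolerance $\eta$. It must be small for thin polygons, but then the range of useful rotations is equally small.

**Lemma 2.** *In $O(n)$ time, we can find $\eta\le1/12$ and $O(1)$ closed wedges, each with apex $0$ and angle $\eta$, such that:*

*(i) Every feasible $(a,b)$ with $|a|\ge\lambda^*/2$ has $a$ in one of the wedges.*

*(ii) No feasible $z$ with $a\ne0$ has tight constraints $(p_1,e_1),(p_2,e_2),(p_3,e_3)$, with distinct $p_1,p_2,p_3$, such that $z(p_l)-z(p_j)$ is within angle $\eta$ of $u_{e_l}$ for all $j\in\{1,2\}$ and $l\ne j$.*

*Proof.* Rotate both polygons so that their diameters, of lengths $D_P$ and $D_Q$, are horizontal. Let $H_P$ and $H_Q$ be their heights. Set $\rho=\max(H_P/D_P,H_Q/D_Q)$ and $\eta=\arctan(\rho/12)$.

The polygon $Q$ contains a triangle of height at least $H_Q/2$ over its diameter, and hence an axis-parallel $D_Q/2\times H_Q/4$ rectangle. So $\lambda^*\ge\min(D_Q/(2D_P),H_Q/(4H_P))$. Every feasible placement has $|a|D_P|\sin\arg a|\le H_Q$. For $|a|\ge\lambda^*/2$ this gives $|\sin\arg a|\le8\rho$, and (i) follows.

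Suppose that (ii) fails, and write $q_j=z(p_j)$ and $u_j=u_{e_j}$. The angle of $\triangle q_1q_2q_3$ at $q_3$ is at most $2\eta$. The supporting lines at $q_1$ and $q_2$ show that the other two angles are at most $\pi/2+\eta$, so they are at least $\pi/2-3\eta$.

Let $R$ be either $z(P)$ or $Q$, and let $D$ be its diameter. The law of sines gives $|q_1-q_2|\le D\sin2\eta/\cos3\eta\le3\eta D$. Since $|u_1+u_2|\le2\eta$, every $x\in R$ satisfies
$$0\ge\langle u_1,x-q_1\rangle=\langle u_1,q_2-q_1\rangle+\langle u_1+u_2,x-q_2\rangle-\langle u_2,x-q_2\rangle\ge-5\eta D.$$
Thus $R$ has area at most $5\eta D^2<\rho D^2/2$. But for one of the two choices of $R$, the two triangles over the diameter already have total area $\rho D^2/2$. ∎

Fix one wedge $W$, bounded by unit vectors $w_0,w_1$ in counterclockwise order, and let $C=iW$. Let $\gamma$ be the set of points of $\partial F\cap W$ at which $F$ has an outer normal in $W$.

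Each of these two conditions defines a sub-path of $\partial F$. Both sub-paths avoid $-W$, since an outer normal at $a$ makes an acute angle with $a$. Hence $\gamma$ is a path, a point, or empty. We find its endpoints by $O(1)$ linear programs and orient it counterclockwise. Its edges then have directions in $C$.

If $(a,b)$ is a local maximum of the scale on $\mathcal P$, then $a$ is an outer normal of $F$ at $a$. Therefore:

> Every locally largest placement of scale at least $\lambda^*/2$ has $a\in\gamma$ for one of the wedges.

For a sub-path of $\gamma$ from $a_1$ to $a_2$, define its *cell* to be the parallelogram
$$T=(a_1+C)\cap(a_2-C).$$
It contains the sub-path. Also $T\subseteq W\setminus\{0\}$, because $W=\{a:\langle iw_0,a\rangle\ge0\ge\langle iw_1,a\rangle\}$ and both of these functionals are positive on $C\setminus\{0\}$. In particular, for $a\in T$, every direction in $C$ is within angle $\eta$ of $ia$.

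### 2.2 Monotone Sliding

Fix a vertex $p$ of $P$ and an arc $\Gamma$. A constraint $(p',e')$ with $p'\ne p$ has *sign* $+$ (resp. $-$) if $\langle u_{e'},d(p'-p)\rangle$ is positive (resp. negative) for all $d\in C\setminus\{0\}$. For each sign we form two *families*:

- The *outer* family consists of the constraints $(p',e')$ of this sign with $e'\notin\Gamma$.
- The *inner* family consists of the constraints $(p',e')$ with $e'\in\Gamma$ such that $(p',e)$ has this sign for every $e\in\Gamma$.

Over all $p$ and $\Gamma$, there are $O(k)$ families. For a family $S$, the positions that it permits for $p$ are
$$J_S(a)=\{x\in\overleftrightarrow\Gamma:\ \langle u_{e'},x+a(p'-p)\rangle\le h_{e'}\text{ for all }(p',e')\in S\}.$$
As $a$ moves in a direction of $C$, this set shrinks for sign $+$ and grows for sign $-$.

For each $p'$, the edges occurring in $S$ form $O(1)$ runs, which we find by binary search. So we can test $x\in J_S(a)$, or find a violated inequality, with $\widetilde O(k)$ work in $\widetilde O(1)$ rounds.

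Number the edges of $\overleftrightarrow\Gamma$ as $e_1,e_2,\dots$, and call the first two and the last two *extreme*.

**Lemma 3.** *For $a\ne0$, the set $J_S(a)$ is connected. If one of its inequalities is tight at a point $x\in J_S(a)$ on a non-extreme edge $e_j$, then $e_{j-1}\cup e_j\cup e_{j+1}\not\subseteq J_S(a)$.*

*Proof.* In an outer family, $u_{e'}$ lies outside the octant of $\Gamma$. Along $\overleftrightarrow\Gamma$, the function $\langle u_{e'},\cdot\rangle$ therefore strictly decreases, is constant on at most one edge, and then strictly increases. Some of these phases may be absent. Its sublevel sets are connected, and it exceeds its value at $x$ somewhere on $e_{j-1}\cup e_{j+1}$.

In an inner family, the constraints of $p'$ together say that $x+a(p'-p)\in Q_\Gamma$. With $x=(\xi,f(\xi))$ and $a(p'-p)=(X,Y)$, this reads
$$f(\xi+X)-f(\xi)\le Y.$$
The left side is monotone in $\xi$, which gives connectedness. Equality forces $X\ne0$, say $X>0$. The left side is then strictly larger at the right endpoint of $e_{j+1}$, since $f$ has a breakpoint there. The case $X<0$ is symmetric. ∎

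### 2.3 Cells and Their Lists

**Lemma 4** (List Lemma). *In $\widetilde O(k^2n)$ time, we can cover $\gamma$ by $O(n)$ cells and give each cell $T$ a list of $O(k)$ constraints. The list includes all constraints with an extreme edge, and the following hold for every placement $z=(a,b)$ with $a\in T$:*

*(i) If $z(P)\subseteq Q_\Gamma$ and at least two vertices of $z(P)$ lie on $\overleftrightarrow\Gamma$, then every tight constraint with an edge of $\Gamma$ is listed.*

*(ii) If $z$ is feasible and has at least three contacts, then all unlisted tight constraints belong to a single vertex of $P$.*

*Proof.* **Events.** An *event* is a family $S$ together with a vertex $v$ of its $\overleftrightarrow\Gamma$, such that $v\in J_S(a)$ holds at exactly one end of $\gamma$. By monotonicity, it then holds on a closed prefix or suffix of $\gamma$. The point $a_0$ where it starts or stops holding is the *location* of the event.

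There are $O(kn)$ events. At $a_0$, some inequality of $S$ is tight at $v$. By Lemma 3, $v$ is then within $O(1)$ edges of an end of $J_S(a_0)$ or of $\Gamma$. Hence only $O(k)$ events can share a location.

To compute a location for sign $+$, maximize $\langle w_1+\epsilon iw_1,a\rangle$, for infinitesimal $\epsilon>0$, subject to $(a,b)\in\mathcal P$ and $v\in J_S(a)$. This takes $\widetilde O(k)$ time by Lemma 1. The edge of $\gamma$ leaving $a_0$ has an outer normal with argument in $[\arg w_0,\arg w_1]$. An inequality of $S$ tight at $a_0$ has an outer normal, in the $a$-plane, with argument in $(\arg w_1,\arg w_0+\pi)$. The objective lies strictly inside the cone of these two normals, so $a_0$ is the unique optimal $a$. Sign $-$ is symmetric.

Sort the events along $\gamma$ and cut $\gamma$ at every $k$-th one. We get $O(n)$ closed sub-paths with $O(k)$ events each, and we take their cells.

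**Lists.** Consider a cell $T$ with ends $a_1,a_2$, and a family $S$ of $p$ and $\Gamma$. Name the sets $J_S(a_1)$ and $J_S(a_2)$ so that they are $J^-\subseteq J^+$. Then $J^-\subseteq J_S(a)\subseteq J^+$ for all $a\in T$. We list $(p,e_j)$ if $e_j$ is extreme, or if $e_j$ meets $J^+$ and $e_{j-1}\cup e_j\cup e_{j+1}\not\subseteq J^-$. Lemma 3 gives:

> $(*)$ If $a\in T$ and an inequality of $S$ is tight at a point of $J_S(a)$ on the edge $e$, then $(p,e)$ is listed.

If a non-extreme $e_j$ is listed, then some vertex of $e_{j-1}\cup e_j\cup e_{j+1}$ lies outside $J^-$. Either this vertex is in $J^+$ and gives an event on the sub-path, or $e_j$ is within $O(1)$ edges of an end of $J^+$. Summing over the families, the list has size $O(k)$.

An inequality violated at a vertex tells us on which side of that vertex $J^\pm$ lies. Binary search therefore finds the run of vertices in $J^\pm$ in $\widetilde O(k)$ time. If $J^+$ has no vertex, the search finds the only edge that could meet it, and we simply list that edge. The cost is $\widetilde O(k^2)$ per cell.

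**Property (i).** Let $(p,e)$ be tight with $e\in\Gamma$, and let $z(p')\in\overleftrightarrow\Gamma$ with $p'\ne p$. The vector $a(p'-p)$ is a chord of $\overleftrightarrow\Gamma$. So it, or its negative, is within $\pi/4$ of all edge directions of $\Gamma$. Since $\pi/4+\eta<\pi/2$, all constraints $(p',e')$ with $e'\in\Gamma$ have a common sign. They belong to an inner family of $p$, and $(*)$ applies to the point $z(p)$.

**Property (ii).** Let $(p,e)$ be tight and unlisted, with $e\in\Gamma$, and let $(p',e')$ be tight with $p'\ne p$. By (i), $e'\notin\Gamma$. By $(*)$, the constraint $(p',e')$ is in neither outer family of $p$ and $\Gamma$. Hence $d(p'-p)\perp u_{e'}$ for some $d\in C\setminus\{0\}$.

It follows that $z(p')-z(p)$ is within angle $\eta$ of $u_{e'}$ or of $-u_{e'}$, and feasibility excludes the latter. Two such vertices $p$, together with a third contact, would contradict Lemma 2(ii). ∎

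## 3 The Algorithm

Fix a cell $T$, and let $\mathcal P_T=\{(a,b)\in\mathcal P:a\in T\}$.

### 3.1 Fast Feasibility Tests

We will make $O(k^2)$ queries in each cell, so we cannot afford to look at every vertex of $P$ in each query. The list tells us which vertices to look at.

**Lemma 5.** *After $\widetilde O(k^2)$ preprocessing, $\mathcal P_T$ has a separation procedure as in Lemma 1 with $w=\widetilde O(1)$.*

*Proof.* We first test $a\in T$, and then treat each arc $\Gamma$ separately. In the coordinates of $\Gamma$, write $b=(\xi,y)$. A constraint $(p,e)$ with $e\in\Gamma$ reads $y\ge g_{p,e}(a,\xi)$, where $g_{p,e}$ is affine and its slope in $\xi$ is the slope of $e$. Fix $a$, and let $G(\xi)$ be the maximum of all these functions.

Let $(p,e)$ maximize $g_{p,e}(a,\xi)$ among the *listed* constraints of $\Gamma$. Let $p^*$ be a vertex of $P$ maximizing $\langle u_e,ap^*\rangle$. We claim that a constraint of $p^*$ attains $G(\xi)$. Then $z(P)\subseteq Q_\Gamma$ iff $z(p^*)\in Q_\Gamma$, so once $e$ is known, two binary searches finish the test.

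Call $\xi$ a *tie* if constraints of two different vertices attain $G(\xi)$. At a tie, all constraints attaining $G(\xi)$ are listed, by Lemma 4(i) applied with $y=G(\xi)$. The claim then follows from $g_{p^*,e}\ge g_{p,e}$.

Otherwise, $\xi$ lies in a maximal open interval without ties, on which a single vertex $p_0$ attains $G$. The first and last linear pieces of $G$ on this interval are listed: a finite end is a tie, and at an infinite end the edge is extreme. The line $g_{p,e}$ is nowhere above $G$, and at $\xi$ it is at least as high as both of these lines. So its slope lies between theirs. Consequently $g_{p_0,e}$ is itself a piece of $G$ on the interval. There it exceeds $g_{p',e}$ for all $p'\ne p_0$, so $p^*=p_0$. This proves the claim.

To find $e$, build a balanced tree on the distinct slopes of the listed functions. At a node holding $m$ functions, the maxima of the two children cross at a unique value $\xi(a)$ for each $a$. The crossings form a union of faces of an $m$-facet polyhedron in $\mathbb R^4$. Thus $\xi(a)$ is piecewise affine over a planar subdivision of size $O(m^2)$, which we preprocess for point location [14]. A query descends the tree by comparing $\xi$ with $\xi(a)$. All tests are affine, and each of the $O(\log k)$ levels takes $\widetilde O(k^2)$ time to build. ∎

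### 3.2 Three or More Contacts

A *chain* is a run of consecutive vertices of $Q$ together with an affine map $\psi:\mathbb C\to\mathbb C^2$, such that $\psi(v)$ is feasible for every $v$ in the run. It takes constant space. Chains play a role similar to the planar chains of [8].

**Lemma 6.** *In $\widetilde O(k^2)$ time, we can compute $O(k^2)$ feasible placements and $O(k^2)$ chains that together include every vertex of $\mathcal P$ with $a\in T$ and at least three contacts.*

*Proof.* Let $\mathcal A\supseteq\mathcal P_T$ be defined by the condition $a\in T$ and the listed constraints. It is bounded, since the normals of the extreme edges positively span the plane. Construct its faces of dimension at most 2. For any face $\Phi$, we have $\Phi\cap\mathcal P=\operatorname{aff}\Phi\cap\mathcal P_T$. By Lemmas 1 and 5, a linear program over this set takes $\widetilde O(1)$ time.

Clip every vertex and edge of $\mathcal A$ to $\mathcal P$, and output the resulting endpoints. This finds all vertices of $\mathcal P$ on faces of $\mathcal A$ of dimension at most 1.

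By Lemma 4(ii), each vertex that we seek has two listed tight constraints $(p_1,e_1)$ and $(p_2,e_2)$ with $p_1\ne p_2$. Their gradients $(\bar p_ju_{e_j},u_{e_j})$ are independent. It therefore remains to process each 2-face $\Phi$ on which two such constraints are tight. We *mark* and output the following points of $\Phi\cap\mathcal P$:

- the endpoints of the clipped edges of $\Phi$;
- the lexicographic minimum and maximum;
- those among the four placements that send $p_1$ to an endpoint of $e_1$ and $p_2$ to an endpoint of $e_2$.

Every other vertex of $\Phi\cap\mathcal P$ lies strictly beyond some side of the convex hull of the marks. (If the hull is a segment, it has two sides.) For each side, find a farthest vertex $z_0$ of $\Phi\cap\mathcal P$ beyond it. If there is one, let $\beta$ be the open path of the boundary of $\Phi\cap\mathcal P$ strictly beyond this side.

The path $\beta$ contains no marks and lies in the relative interior of $\Phi$. So every point of $\beta$ has an unlisted tight constraint. Moreover, all such constraints at that point belong to one vertex $p$. With three or more contacts, this is Lemma 4(ii). With only the contacts $p_1,p_2$, a failure would make the point a mark of the third kind. The points of $\beta$ with a given $p$ form a relatively closed set, and $\beta$ is connected. Hence $p$ is the same throughout $\beta$. We identify it by running the separation procedure at a point of $\Phi$ infinitesimally beyond $z_0$.

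At $z_0$, two unlisted constraints that are independent on $\operatorname{aff}\Phi$ are tight, and both belong to $p$. Therefore $z\mapsto z(p)$ is an affine bijection from $\operatorname{aff}\Phi$ to $\mathbb C$. Let $\psi$ be its inverse. The image of $\beta$ is a sub-path of $\partial Q$, which we locate by binary search from its two ends and the point $z_0(p)$. Its vertices, together with $\psi$, form a chain containing all vertices of $\beta$.

The total number of marks, and hence of sides, is $O(k^2)$. ∎

The next lemma uses the technique from the proof of Lemma 3 of [6].

**Lemma 7.** *The largest placement in $N$ given chains can be found in $\widetilde O(N+n)$ time.*

*Proof.* Using a balanced tree on the vertices of $Q$, split each run into $O(\log n)$ canonical runs. Given $\lambda$, the points $v$ for which $\psi(v)$ has scale at most $\lambda$ form a filled ellipse, possibly degenerate or empty. At each node, we must decide whether one of its vertices lies outside the intersection of its ellipses.

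This intersection is bounded by two envelopes of conic arcs, so it has near-linear complexity [2]. It can be built by parallel divide-and-conquer and queried by binary search. The decision problem thus takes $\widetilde O(N+n)$ work in $\widetilde O(1)$ rounds, and parametric search [11] finds the maximum. ∎

### 3.3 Two Contacts, and the Main Theorem

**Theorem 8.** *Given a convex $k$-gon $P$ and a convex $n$-gon $Q$, a largest similar copy of $P$ inside $Q$ can be found deterministically in $O(k^2n\,\mathrm{polylog}\,n)$ time.*

*Proof.* Consider an optimal vertex of $\mathcal P$. If it has at least three contacts, we find it by applying Lemma 4 to every wedge, Lemma 6 to every cell, and Lemma 7 to the $O(k^2n)$ resulting chains.

Otherwise, it still has four tight constraints, so it sends two vertices $p,p'$ of $P$ to vertices $v,v'$ of $Q$. The four normals do not lie in an open halfplane, or else a translation would free $P$ and let it grow. Hence $Q$ has opposite parallel supporting lines at $v$ and $v'$, and these lines support the copy of $P$ too. So $(v,v')$ is one of the $O(n)$ antipodal pairs of $Q$, and $(p,p')$ is one of the $O(k)$ antipodal pairs of $P$ [14]. We test all $O(kn)$ such placements in $O(k\log n)$ time each. ∎

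## 4 The Dependence on $k$

Both constructions below use vertices spaced along a circle to turn rotations into shifts, as in [5]. They also use a tiny corner of $Q$ that is traversed repeatedly, an idea that goes back to the quadratic examples of [7, 1].

It is convenient to work in a magnified model, with variables $t\in\mathbb R$ and $b=(b_1,b_2)$. A *model inequality* with *base point* $ru$, where $r>0$ and $|u|=1$, has the form
$$\langle u,b\rangle\le r(t-t_0)^2+h.$$
Any quadratic in $t$ with leading coefficient $r$ can serve as the right side. For small $\kappa>0$, its *halfplane* is $\{y:\langle ue^{i\kappa t_0},y\rangle\le r+\kappa^2h/2\}$. By Taylor expansion, the point $(1+\kappa^2\sigma/2)e^{i\kappa t}ru+\kappa^2b/2$ has slack
$$\frac{\kappa^2}2\Big(r(t-t_0)^2+h-\langle u,b\rangle-r\sigma+O(\kappa)\Big)\tag{1}$$
in this halfplane. The hidden factor is polynomial in the magnitudes of $r,t,t_0,b,\sigma$.

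### 4.1 Counting 4-Contact Placements

A *4-contact placement* is a feasible placement with exactly four tight constraints, which are linearly independent and belong to four different vertices of $P$. Such placements survive small perturbations of the input, so the following example may be taken in general position.

**Theorem 9.** *For $4\le k\le n$ and large $n$, there are convex polygons with at most $k$ and $n$ vertices that have $\Omega(k^2n)$ 4-contact placements, all locally largest and of scale at least $\lambda^*/2$. Every input has $O(k^2n)$ placements of this kind.*

*Proof.* For the upper bound, such a placement has $a$ in one of the $O(n)$ cells. By Lemma 4(ii), three of its tight constraints are listed. It is therefore one of the $O(k^2)$ endpoints found by clipping in Lemma 6.

For the lower bound, let $k_0=\lfloor k/4\rfloor$, $n_0=\lfloor n/4\rfloor$, and $V=4k_0$. For $x=1,\dots,n_0$, put $s=t-10Vx$ and take the model inequalities
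$$b_1\le s^2-Vs,\qquad b_2\le2s^2+Vs,$$
with base points $1$ and $2i$. For $m=0,\dots,k_0$, define
$$\ell_m(b)=\frac{b_1+b_2}3-(2m+1)\frac{b_2-2b_1}{3V}+m(m+1).$$
Both coefficients of $\ell_m$ are positive. Let $u_m$ be the outer unit normal of $\{\ell_m\ge0\}$. These normals are distinct.

Let $Q$ be the intersection of the $2n_0$ halfplanes of the model inequalities, the halfplanes $\{\ell_m\ge0\}$ scaled by $\kappa^2/2$, and the quadrant where both coordinates are at least $-1/10$. Let $P$ be the convex hull of the points $\kappa^3u_m$ and the points $e^{-id\Delta}$ and $2ie^{-id\Delta}$ for $0\le d<k_0$. We choose $\Delta$ small enough, and then $\kappa$ small enough. Comparing diameters gives $\lambda^*<3/2$.

Fix $d$, $x$, and $m\ge1$. Consider placements with linear part $(1+\kappa^2\sigma/2)e^{i(d\Delta+\kappa t)}$ and translation $\kappa^2b/2$. Take the slacks of $e^{-id\Delta}$, $2ie^{-id\Delta}$, $\kappa^3u_{m-1}$, and $\kappa^3u_m$ in their respective halfplanes, and divide by $\kappa^2/2$. As $\kappa\to0$, they converge, with their derivatives, to
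$$y_1=s^2-Vs-b_1-\sigma,\quad y_2=2s^2+Vs-b_2-2\sigma,\quad y_3=\ell_{m-1}(b),\quad y_4=\ell_m(b).$$
These functions have a common zero with $s=m$ and $\sigma=0$. Furthermore,
$$y_3=(s-m)(s-m+1)-\sigma-\cdots,\qquad y_4=(s-m)(s-m-1)-\sigma-\cdots,$$
where the omitted terms are positive combinations of $y_1$ and $y_2$. At the common zero, the four gradients are thus independent, and $-\nabla\sigma$ is a strictly positive combination of them. By the implicit function theorem, the true slacks have a common zero nearby with the same two properties.

All other constraints are strict there. For the other points $\kappa^3u_{m'}$ against the halfplanes of $\ell_{m-1}$ and $\ell_m$, this holds because a small rotation does not change which of these points is extreme. For the remaining pairs, it holds in the limit. We obtain $k_0^2n_0$ distinct locally largest 4-contact placements, all of scale close to 1. ∎

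### 4.2 A Gadget with Three Indices

In the example above, the constraints tight at the solution $(x,m)$ each depend on only one of the two indices. We now build a system with solutions $(x,j,m)$ in which every *pair* of indices has its own constraint.

Let $N,N'$ be positive integers. Choose $M\gg N,N'$, then $V\gg M$, and then $1/\Delta\gg V$, where $\gg$ means "at least a sufficiently large constant power of". The notation $O^*$ hides factors polynomial in $V$.

For $1\le x\le N'$ and $0\le j,m\le N+1$, put $s=t-1.2Vx$ and take
$$\begin{aligned}
A_{x,j}:&\quad b_1\le(s-jM)^2-Vs,\\
B_{x,m}:&\quad b_1\sin m\Delta+b_2\cos m\Delta\le2s^2+(1-m\Delta)Vs+\Delta m^3/3.
\end{aligned}$$
Their base points are $1$ and $2ie^{-im\Delta}$. Call the values $s=jM+m$ *stops*, and let $b_{j,m}$ be the point where both inequalities are tight at that stop. It does not depend on $x$.

Given a nonempty set of *allowed* pairs $(j,m)\in\{1,\dots,N\}^2$, let
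$$K=\operatorname{conv}\{b_{j,m}:(j,m)\text{ allowed}\}+\{b:\ b_1+100b_2\ge0,\ 100b_1+b_2\ge0\}.$$
For an allowed pair, *solution* $(x,j,m)$ is the point with $t=1.2Vx+jM+m$ and $b=b_{j,m}$.

**Lemma 10.** *(i) At solution $(x,j,m)$, every inequality other than $A_{x,j}$ and $B_{x,m}$ has slack at least $\Delta/4$.*

*(ii) Suppose that $0.8V\le t\le(1.2N'+0.8)V$, that $b\in K$, and that all inequalities hold up to an error of $O(\Delta^3)$. Then $(t,b)$ is within $O^*(\Delta^3)$ of a solution.*

*Proof.* (i) We have $|b|=O(VNM)$, whereas the right sides for $x'\ne x$ are $\Omega(V^2)$. The slack of $A_{x,j'}$ with $j'\ne j$ is $\Omega(M^2)$. Since $b_1+Vs=m^2$, the slack of $B_{x,m'}$ is
$$\Delta(m'-m)^2(m'+2m)/3+O^*(\Delta^2).$$

(ii) Let $\xi(s)=\min_j(s-jM)^2$ and $b^0(s)=(\xi(s)-Vs,\ 2s^2+Vs)$. Then $b_{j,m}=b^0(jM+m)+O^*(\Delta)$.

For stops $s_1<s_2$, let $\ell(b)=b_1+(1-\tau)b_2+\text{const}$ vanish at $b^0(s_1)$ and $b^0(s_2)$. Here $\tau=O(NM/V)$. We claim that
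$$\ell(b^0(s))\le-\tfrac13(s-s_1)(s_2-s)\qquad\text{for }s_1\le s\le s_2.\tag{2}$$
The left side is $(2-2\tau)s^2+\xi(s)$ plus an affine function. So it suffices to show that $\xi$ exceeds its chord by at most $\frac32(s-s_1)(s_2-s)$. If the two stops have the same $j$, then $\xi$ is convex between them. Otherwise, let $\delta$ be the distance from $s$ to the nearer of $s_1,s_2$. The excess is at most $\delta(\delta+O(N))$, while the distance to the farther one is at least $\max(\delta,M/4)$. This proves (2).

Define $\tilde\ell$ like $\ell$, but using the points $b_{j,m}$. Its coefficients differ by $O^*(\Delta)$. By (2), each intermediate point $b_{j,m}$ has $\tilde\ell\le-1/4$ for the chord joining its two neighbors. The points, which are ordered by $b_2$, thus form a strictly convex chain. Consequently $\tilde\ell\ge0$ on $K$ whenever $s_1,s_2$ are consecutive stops. Also, every intermediate point that is not allowed has distance $\Omega(1)$ from $K$.

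Now take $(t,b)$ as in the statement, and choose $x$ with $s\in[-0.4V,0.8V]$. The inequalities $A_{x,j}$ and $B_{x,0}$ give $b\le b^0(s)+O(\Delta^3)$ in both coordinates. Since $\xi(s)\le s^2$,
$$b_1+100b_2\le201s^2+99Vs+1,\qquad100b_1+b_2\le102s^2-99Vs+1.$$
On $K$, the left sides are at least $98V$ and $-99V(s_{\max}-1)-1$ respectively, where $s_{\max}$ is the last stop. The right sides are convex in $s$. Checking endpoints rules out $s\in[-0.4V,\frac12]$ and $s\in[s_{\max}-\frac12,0.8V]$.

So $s$ lies between consecutive stops $s_1,s_2$. From $\tilde\ell(b)\ge0$ and (2), it is within $O^*(\Delta)$ of one of them, say $s_0=jM+m$, which is neither first nor last.

Let $\tilde b(s)$ be the point where $A_{x,j}$ and $B_{x,m}$ are both tight. The quadratic polynomial $\tilde\ell\circ\tilde b$ vanishes at $s_0$. Its coefficients are within $O^*(\Delta)$ of those of $\ell\circ b^0$ near $s_0$. So (2) gives $\tilde\ell(\tilde b(s))\le-|s-s_0|/4$. If $y_A,y_B$ are the slacks of these two inequalities at $(t,b)$, then
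$$0\le\tilde\ell(b)\le-|s-s_0|/4-c_Ay_A-c_By_B$$
with $c_A,c_B\in[\frac12,2]$. As $y_A,y_B\ge-O(\Delta^3)$, all three of $|s-s_0|,|y_A|,|y_B|$ are $O(\Delta^3)$. Hence $b$ is within $O^*(\Delta^3)$ of $b_{j,m}$. Since $b\in K$, the pair $(j,m)$ is allowed. ∎

### 4.3 A Reduction from Clique Detection

**Theorem 11.** *Fix integers $q'\ge q\ge1$, and let $c=4q+q'$. Given a graph on $\nu$ nodes, we can construct in $\widetilde O(\nu^{q+q'+2})$ time convex polygons $P$ and $Q$, with $k=O(\nu^{2q})$ and $n=O(\nu^{q+q'+2})$ vertices, such that $P$ can be translated and rotated into $Q$ iff the graph has a $c$-clique. The coordinates are rationals of $O(\log\nu)$ bits.*

*Proof.* **Encoding.** Let $N=\nu^q$ and $N'=\nu^{q'}$. The indices $j,m\in\{1,\dots,N\}$ each encode $q$ nodes, and $x$ encodes $q'$ nodes. Take $2q$ distinct primes $\pi_l$ between $\nu$ and $O(\nu)$, with product $D$. An integer $0\le d<D$ encodes the $2q$ nodes $(d\bmod\pi_l)\bmod\nu$.

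A tuple of indices is *good* if the nodes it encodes are distinct and pairwise adjacent, and *bad* otherwise. A $c$-clique exists iff $(j,m)$, $(d,x,j)$, and $(d,x,m)$ are all good for some $d,x,j,m$. Allow the good pairs $(j,m)$; we may assume that there is one.

Let $R_1,R_2,\dots$ be the $O(\nu^2)$ residue classes modulo products of two of the primes, and let $R_0=\mathbb Z$. For fixed $(x,j)$ or $(x,m)$, the bad values of $d$ form a union of classes $R_g$ with $g\ge1$.

**The polygons.** Put $\kappa=\Delta^5$. Let $P$ be the convex hull of $0$, $e^{i/4}$, and the points
$$e^{-i(r\Delta+g\Delta^4)},\qquad2ie^{-i(r\Delta+g\Delta^4)}\qquad(g\ge0,\ r\in R_g,\ 0\le r\le D+N).$$
Each $r$ lies in $O(1)$ classes, so $k=O(\nu^{2q})$. Let $Q$ be the intersection of the following sets.

1. The region $\frac{\kappa^2}2K$.
2. The halfplane of each model inequality, with its right side increased by $\Delta^3$.
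3. For each class $R$ of bad values for $(x,m)$, the halfplane of $B_{x,m}$ with its right side decreased by $\Delta^2$, rotated about $0$ by $-g\Delta^4$, where $R_g=R+m$. We do the same for $A_{x,j}$, with $R_g=R$.
4. Remove the intervals $d\Delta+\kappa[V,(1.2N'+0.5)V]$, for $0\le d<D$, from $(-0.1,0.1)$. For each remaining interval $(\theta_1,\theta_2)$, take the halfplane that contains $0$ and is bounded by the line through $e^{i(1/4+\theta_1)}$ and $e^{i(1/4+\theta_2)}$.
5. The quadrilateral $P_0=\operatorname{conv}\{0,1,e^{i/4},2i\}$, with its sides pushed outward by a small absolute constant.

This gives $n=O(\nu^{q+q'+2})$.

Write a rigid motion as $y\mapsto e^{i\theta}y+\kappa^2b/2$. In a halfplane of type 4 with normal $u$, the vertex $e^{i/4}$ has slack
$$2\sin\frac{\theta-\theta_1}2\sin\frac{\theta-\theta_2}2-\frac{\kappa^2}2\langle u,b\rangle.\tag{3}$$
If $\theta$ is at least $\kappa$ away from $\theta_1$ and $\theta_2$, the first term has magnitude $\Omega(\kappa\Delta)$. Also $\langle u,b\rangle\ge-O^*(1)$ on $K$.

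Suppose that $\theta=d\Delta+\kappa t$ with $t,b=O^*(1)$. A vertex *matches* a halfplane of type 2 or 3 if rotation by $d\Delta$ takes it to that halfplane's (rotated) base point. A halfplane of type 2 always has a matching vertex. A halfplane of type 3 has one iff $d\in R$.

By (1), the slack of a matching vertex, in units of $\kappa^2/2$, equals the adjusted model slack up to $O^*(\Delta^4)$. Any other vertex in the same cluster is off by an angle of at least $\Delta^4$, so its slack is $\Omega(\Delta^8)-O^*(\kappa^2)>0$. Each halfplane of types 1–4 passes near one corner of $P_0$, and the vertices near the other three corners have constant positive slack in it.

**From a clique to a placement.** Given $d,x,j,m$ encoding a clique, let $(t,b)$ be solution $(x,j,m)$ and let $\theta=d\Delta+\kappa t$. Types 1, 2, and 5 are satisfied, and type 4 is satisfied by (3). The halfplanes of type 3 made from $A_{x,j}$ and $B_{x,m}$ have no matching vertex. All others are satisfied by Lemma 10(i).

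**From a placement to a clique.** We have $P_0\subseteq P$, and $P_0$ has no rotational symmetry. By compactness, type 5 forces $|\theta|<0.05$ if its constant is small enough. The vertex $0$ forces $b\in K$. Then (3) forces $\theta=d\Delta+\kappa t$ for some $0\le d<D$ and some $t$ in the range of Lemma 10(ii).

The halfplanes of $A_{1,0}$ and $B_{1,0}$, together with $b\in K$, give $b=O^*(1)$. By type 2 and Lemma 10(ii), the point $(t,b)$ is within $O^*(\Delta^3)$ of a solution $(x,j,m)$. If $(d,x,j)$ or $(d,x,m)$ were bad, some halfplane of type 3 would have a matching vertex with scaled slack $O^*(\Delta^3)-\Delta^2<0$. So $d,x,j,m$ encode a clique.

**Rounding.** Finally, push every halfplane outward by $\kappa^3$ and round all data to precision $\kappa^4$. The placement obtained from a clique stays feasible. In the converse direction, moving $b$ by $O(\kappa)$ along $(1,1)$ puts it back in $K$, and all scaled slacks change by only $O(\kappa)$, which the argument tolerates. Since $1/\kappa$ is polynomial in $\nu$, $O(\log\nu)$ bits suffice. ∎

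## 5 Final Remarks

In Theorem 11 we have $k^{3/2}n=O(\nu^{c+2})$. An $O((k^{3/2}n)^{1-\delta})$-time algorithm for Problem 1(i) would therefore beat exhaustive search for large constant-size cliques by a polynomial factor. Taking $q'=q$, an $O(kn^{1+\varepsilon})$ bound for all $\varepsilon>0$ would find $c$-cliques in $\nu^{4c/5+O(1)}$ time. The standard clique algorithm [12] needs a matrix multiplication exponent of at most $2.4$ to achieve this. The reduction is evidence against a purely combinatorial algorithm of that speed. It is not an unconditional lower bound, and it does not exclude algebraic methods.

We have not closed the gap between $k^{3/2}n$ and $k^2n$. By Theorem 9, a faster algorithm would have to search the 4-contact placements without listing them. It also remains open whether the total number of 4-contact placements, at all scales, is $\widetilde O(k^2n)$. We have made no attempt to optimize the logarithmic factors.
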